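\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\tg}{\mathsf{t}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\Lie}{\mathsf{A}}
\newcommand{\Pon}{\mathsf{P}}
\newcommand{\rr}{\rightrightarrows}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
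\newcommand{\pa}[1]{\langle #1\rangle}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Glanon structures on Courant groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jotz, Sti\'enon and Xu integrated generalized complex structures from a
Lie algebroid to its source-simply connected groupoid, working in the
standard Courant algebroid. We solve this integration problem in an
arbitrary Courant algebroid, whose bracket is integrated along the way.
We also find the exact obstruction on groupoids that are only
source-connected. As a consequence, we extend their theorem to a larger
class of groupoids, prove its twisted version, and construct a twisted
Glanon Lie algebroid that has no integration although its underlying Lie
algebroid has one.
\end{abstract}

\maketitle

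\section{Introduction}

Many geometric structures pass from a Lie algebroid to its source-simply
connected groupoid. Mackenzie and Xu \cite{MX} showed this for Poisson and
symplectic structures, and Laurent-Gengoux, Sti\'enon and Xu \cite{LSX} for
complex structures. Jotz, Sti\'enon and Xu \cite{JSX} brought these cases
together by means of Hitchin's generalized complex structures
\cite{Hi,Gu}. They call $\Gamma$ a \emph{Glanon groupoid} when it carries a
generalized complex structure that respects the multiplication of
$T\Gamma\oplus T^*\Gamma$. Their main theorem says that, if $\Gamma$ is
$\s$-connected and $\s$-simply connected, these structures correspond
bijectively to their infinitesimal analogues on the Lie algebroid $A$.
Ortiz \cite{Or} obtained the theorem from the Lie theory of Dirac
structures, and Heuer and Jotz Lean \cite{HJ} described the infinitesimal
objects by complex Lie bialgebroids.

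The theorem has two restrictions: the Courant algebroid is the standard
one, and the $\s$-fibres are simply connected. The twisted case is left
for future work in \cite{JSX}. The natural setting for it is that of
\emph{Courant groupoids} \cite{Me,LS}, whose infinitesimal counterparts are
Li-Bland's \emph{LA-Courant algebroids} \cite{LB,Jo}. In this setting a new
problem appears, since the Courant bracket must itself be integrated. This
has been done for Manin pairs, where a Dirac structure is part of the data
\cite{LS,LB}. The general case is suggested by graded geometry, but we know
of no proof in the literature.

In this paper we deal with both restrictions. A Courant groupoid over
$\Gamma\rr M$, or an LA-Courant algebroid over $A\to M$, has a side bundle
$V$ and a core $C$ over $M$, and a map $\partial\colon C\to V$. By a
\emph{Glanon structure} on either object we mean a generalized complex
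structure that is a morphism of groupoids, or of Lie algebroids. Our main
results are the following.

\begin{mainthm}\label{A}
An LA-Courant algebroid $\bA$ over $A$ is the Lie algebroid of a Courant
groupoid if and only if $A$ is integrable and the spherical periods
\[S_x\colon\pi_2(\s^{-1}(x))\to\Hom(V_x,C_x),\qquad x\in M,\]
vanish. In that case $\bA$ has an $\s$-connected and $\s$-simply connected
integration $E$, unique up to isomorphism, and the Glanon structures on $E$
and on $\bA$ are in bijection.
\end{mainthm}

\begin{mainthm}\label{B}
Let $E$ be a Courant groupoid over an $\s$-connected groupoid $\Gamma$.
Differentiation is a bijection from the Glanon structures on $E$ onto those
Glanon structures on its Lie algebroid whose loop periods
\[P_x\colon\pi_1(\s^{-1}(x))\to\textstyle\bigwedge^2(V_x/\partial C_x)^*,
\qquad x\in M,\]
vanish. These periods are always of type $(2,0)+(0,2)$, and it is enough
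that they vanish for $x$ in a dense subset of $M$.
\end{mainthm}

For $T\Gamma\oplus T^*\Gamma$ this strengthens the theorem of \cite{JSX}.
Write $\mathcal O_x$ for the orbit through $x$.

\begin{mainthm}\label{C}
Let $\Gamma$ be $\s$-connected, and let $H$ be a multiplicative closed
$3$-form on $\Gamma$, possibly zero. Suppose that each $x$ in a dense subset
of $M$ satisfies
\[H^1(\s^{-1}(x),\R)=0\qquad\text{or}\qquad
\dim\Gamma-2\dim\mathcal O_x\le 2 .\]
Then the $H$-twisted Glanon structures on $\Gamma$ and on $A$ are in
bijection.
\end{mainthm}

Both conditions are sharp. The conclusion can fail with
$\dim\Gamma-2\dim\mathcal O_x=4$ and with $\s$-fibres homotopy equivalent to
any given connected manifold whose first Betti number is nonzero
(Example~\ref{ex:loop}).

A general \emph{twisted Glanon Lie algebroid} is an exact LA-Courant
algebroid with a Glanon structure. It makes $(A,A^*)$ a Lie bialgebroid,
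whose anchors we denote by $\rho$ and $\rho_*$. One might expect such an
object to be integrable whenever $A$ is. This is false, but the
generalized complex structure does constrain the obstruction.

\begin{mainthm}\label{D}
Let $\Gamma$ be $\s$-connected and $\s$-simply connected. A twisted Glanon
Lie algebroid over $A$ integrates to a twisted Glanon groupoid over $\Gamma$
if each $x$ in a dense subset of $M$ satisfies
\[\pi_2(\s^{-1}(x))\otimes\R=0\qquad\text{or}\qquad
\rho(A_x)+\rho_*(A_x^*)=T_xM .\]
On the other hand, there is a twisted Glanon Lie algebroid over the
integrable Lie algebroid $T\mathbb{CP}^1\times\C$ that has no integration.
\end{mainthm}

The proofs use several known ideas. A multiplicative tensor can be treated
as a real-valued cocycle on an auxiliary groupoid \cite{BC,BD}, and a Lie
algebroid cocycle integrates when its periods vanish \cite{WX,Cr}. The
spherical periods are those of Brahic, Cabrera and Ortiz \cite{BCO}, who
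showed that they govern the integrability of a VB-algebroid. Thus the
content of Theorem~\ref{A} is that neither the Courant bracket nor the
generalized complex structure adds an obstruction. The main step is to
turn the bracket, which is not a tensor, into a cocycle. We do so with a
function on an ordinary manifold, which plays the part of the cubic
Hamiltonian of graded geometry \cite{Ro}.

Note that in Theorem~\ref{B} the groupoid $E$ is given. We do not classify
the VB-groupoids over a non-simply connected $\Gamma$ that have a
prescribed Lie algebroid.

\subsection{Notation}
Throughout, $\Gamma\rr M$ is a Lie groupoid with source $\s$, target $\tg$
and units $1_x$. Spaces of arrows need not be Hausdorff, but spaces of
objects and $\s$-fibres are. Sections are local sections. The Lie functor is
$\Lie$, and $A=\Lie(\Gamma)$. We call $\Lie(\phi)$ the \emph{derivative} of
a morphism $\phi$. A \emph{cocycle} on a Lie groupoid or Lie algebroid is a
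morphism to $\R$. We write $q$ for the projection of a vector bundle, $p$
for that of a tangent bundle, and $\sigma$ for the canonical involution of a
double tangent bundle. Finally, $\Pon_X=TX\oplus T^*X$.

\section{Preliminaries}

\subsection{Dirac structures}
An \emph{almost Courant algebroid} is a vector bundle $E\to X$ with a
nondegenerate symmetric pairing, an anchor $\an\colon E\to TX$ and an
$\R$-bilinear bracket on sections, such that
\begin{equation}\label{axioms}
\begin{aligned}
\an(e_1)\pa{e_2,e_3}&=\pa{\br{e_1,e_2},e_3}+\pa{e_2,\br{e_1,e_3}},\\
\br{e_1,e_2}+\br{e_2,e_1}&=\an^*d\pa{e_1,e_2}.
\end{aligned}
\end{equation}
These identities imply the Leibniz rules
\begin{align*}
\br{e_1,fe_2}&=f\br{e_1,e_2}+(\an(e_1)f)e_2,\\
\br{fe_1,e_2}&=f\br{e_1,e_2}-(\an(e_2)f)e_1+\pa{e_1,e_2}\an^*df.
\end{align*}
Put
\begin{align*}
R(e_1,e_2)&=\an\br{e_1,e_2}-[\an e_1,\an e_2],\\
\Jac(e_1,e_2,e_3,e_4)&=\pa{\br{e_1,\br{e_2,e_3}}-\br{\br{e_1,e_2},e_3}
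-\br{e_2,\br{e_1,e_3}},e_4}.
\end{align*}
Then $E$ is a \emph{Courant algebroid} if $\Jac=0$. In that case $R=0$ and
$\an\an^*=0$. A Courant algebroid is \emph{exact} if $\an$ is surjective
and $\rk E=2\dim X$.

\begin{lem}[cf.\ \cite{Va}]\label{tensors}
If $\an\an^*=0$, then $R$ is a tensor. If also $R=0$, then $\Jac$ is a
tensor.
\end{lem}

\begin{proof}
The first claim follows from the Leibniz rules. If $R=0$, then
\eqref{axioms} gives $\br{e,\an^*df}=\an^*d(\an(e)f)$ and
$\br{\an^*df,e}=0$. Together with \eqref{axioms}, these formulas show that
$\Jac$ is skew in each pair of adjacent arguments. It is also linear over
functions in $e_4$.
\end{proof}

We write $\overline E$ for $E$ with the opposite pairing. A \emph{Dirac
structure supported on} a submanifold $Y\subset X$ is a Lagrangian subbundle
$L\subset E|_Y$ with $\an(L)\subset TY$, such that the sections of $E$
taking values in $L$ along $Y$ are closed under the bracket.

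The bundle $TE\to TX$ is again an almost Courant algebroid, and it is a
Courant algebroid if $E$ is \cite{BZ}. Its pairing is the differential of
the pairing of $E$, its anchor is $\sigma\circ T\an$, and
$\br{Te_1,Te_2}=T\br{e_1,e_2}$.

\subsection{Generalized complex structures}
A \emph{generalized almost complex structure} on $E$ is an orthogonal
endomorphism $\J$ with $\J^2=-\Id$. By the Leibniz rules,
\[\N_\J(e_1,e_2,e_3)=\pa{\br{\J e_1,\J e_2}-\br{e_1,e_2}
-\J\br{\J e_1,e_2}-\J\br{e_1,\J e_2},e_3}\]
is a tensor. We call $\J$ a \emph{generalized complex structure} if
$\N_\J=0$. A closed $2$-form $B$ on $X$ defines the automorphism
$e^B(v+\alpha)=v+\alpha+i_vB$ of the standard Courant algebroid $\Pon_X$.

\subsection{Courant algebroids over a Lie groupoid}
Let $E\rr V$ be a VB-groupoid over $\Gamma\rr M$. Its core is
$C=\ker\s|_M$, and $\partial=\tg|_C$. Thus $E_{1_x}=V_x\oplus C_x$.
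Similarly, a VB-algebroid $D\to V$ over $A\to M$ has a core $C$ and a map
$\partial\colon C\to V$, and the fibre of $D\to A$ over $0_x$ is
$V_x\oplus C_x$. We use the following standard facts \cite{Ma,BCH,BD}.
\begin{itemize}
\item[(V1)] The Lie functor takes VB-groupoids to VB-algebroids with the
same $V$, $C$ and $\partial$. It commutes with direct sums, duals and the
tangent functor.
\item[(V2)] A bundle map $F\to F'$ between VB-groupoids over $\Gamma$ is a
groupoid morphism if and only if the associated bilinear function on
$F\oplus F'^*$ is a cocycle. Such a morphism is bijective, or surjective,
if and only if its side and core maps are. The same holds for
VB-algebroids over $A$.
\item[(V3)] If the Lie algebroid $D\to V$ is integrable, then so is $A$,
and the $\s$-simply connected integration of $D$ is a VB-groupoid over that
of $A$.
\end{itemize}

\begin{defn}[\cite{Me,LS}]
An almost Courant structure on $E\to\Gamma$ is \emph{multiplicative} if the
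graph of the multiplication of $E$ is a Dirac structure in
$E\times E\times\overline E$, supported on the graph of the multiplication
of $\Gamma$. If moreover $\Jac=0$, then $E$ is a \emph{Courant groupoid}.
\end{defn}

\subsection{Courant algebroids over a Lie algebroid}
For a Lie algebroid $B$ with anchor $\rho$, let $\Pi_B\subset TB\times TB$
be the set of pairs $(\xi,\eta)$ such that
\[Tq(\xi)=\rho(p\eta),\qquad Tq(\eta)=\rho(p\xi),\qquad
d\ell_\theta(\xi)-d\ell_\theta(\eta)=d_B\theta(p\eta,p\xi)\]
for all sections $\theta$ of $B^*$. Here $\ell_\theta$ is the linear
function given by $\theta$. This relation encodes the Lie algebroid
\cite{GU,LB}:
\begin{itemize}
\item a bundle map $\phi\colon B\to B'$ is a Lie algebroid morphism if and
only if $T\phi\times T\phi$ maps $\Pi_B$ into $\Pi_{B'}$;
\item a fibrewise linear function $f$ is a cocycle if and only if
$df(\xi)=df(\eta)$ on $\Pi_B$;
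\item $\Pi_{TB}=(\sigma\times\sigma)(T\Pi_B)$, and
$\Pi_{B'}=\Pi_B\cap(TB'\times TB')$ for a subalgebroid $B'$.
\end{itemize}
For a VB-algebroid $D$, the projection $\Pi_D\to\Pi_A$ is a vector bundle
of rank $\rk V+3\rk C$.

\begin{defn}[\cite{LB}]
Let $\bA\to V$ be a VB-algebroid over $A$. An almost Courant structure on
$\bA\to A$ is \emph{infinitesimally multiplicative} (IM) if it is
multiplicative for the fibrewise addition of $\bA\to V$, and $\Pi_\bA$ is a
Dirac structure in $T\bA\times\overline{T\bA}$ supported on $\Pi_A$. If
moreover $\Jac=0$, then $\bA$ is an \emph{LA-Courant algebroid}.
\end{defn}

\subsection{Lie functor on cocycles}
\begin{lem}\label{spread}
Let $f\colon Y\to N$ be a submersion and $K$ a compact manifold with
corners. Every smooth map $\phi\colon K\to f^{-1}(x)$ belongs to a smooth
family $\phi_y\colon K\to f^{-1}(y)$, defined for $y$ near $x$. A family
already given near a closed subset of $K$ can be retained near that subset.
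\end{lem}

\begin{proof}
Cover $K$ by finitely many compact sets, each mapped by $\phi$ into a chart
in which $f$ is a linear projection. Extend the family over one set at a
time. In the chart, use a cut-off function on $K$ to interpolate between the
family already constructed and the constant one, shrinking the neighbourhood
of $x$ if necessary.
\end{proof}

A cocycle $c$ on $\Lie(\G)$ gives, by right translation, a closed $1$-form
$c^r$ on each $\s$-fibre of $\G$. Apart from the density statement, the next
lemma is in \cite{WX,Cr}.

\begin{lem}\label{cocycle}
Let $\G$ be an $\s$-connected Lie groupoid.
\begin{enumerate}
\item Two morphisms defined on $\G$ with the same derivative are equal.
\item A cocycle $c$ on $\Lie(\G)$ is the derivative of a cocycle on $\G$ if
and only if $c^r$ is exact on $\s^{-1}(w)$ for a dense set of objects $w$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The two images of a path in an $\s$-fibre that starts at a unit solve
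the same initial value problem.

(2) If $c=\Lie(f)$, then $c^r=df$ on each $\s$-fibre. Conversely, by
Lemma~\ref{spread}, any loop in an $\s$-fibre moves smoothly to the nearby
fibres. The integral of $c^r$ varies continuously and vanishes on a dense
set, so $c^r$ is exact on every fibre. Put $f(g)=\int_{1_{\s(g)}}^g c^r$.
By Lemma~\ref{spread} the path can be chosen to depend smoothly on $g$
locally, so $f$ is smooth. Right invariance gives $f(gh)-f(h)=f(g)$.
\end{proof}

We call a morphism $\G\to\Gamma$ a \emph{thickening} if it is a submersion
on objects and makes each $\s$-fibre of $\G$ an iterated affine bundle over
an $\s$-fibre of $\Gamma$. Every VB-groupoid is a thickening. The
$\s$-fibres of a thickening are homotopy equivalent to those of $\Gamma$,
and dense subsets of $M$ have dense preimages.

\section{Multiplicative generalized complex geometry}

\subsection{Glanon structures}
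\begin{defn}
A \emph{Glanon structure} on a Courant groupoid $E$ is a generalized complex
structure that is a morphism of the groupoid $E\rr V$. A Glanon structure on
an LA-Courant algebroid $\bA$ is a generalized complex structure that is a
morphism of the Lie algebroid $\bA\to V$. If the Courant algebroid is exact,
we speak of a \emph{twisted Glanon groupoid}, respectively a \emph{twisted
Glanon Lie algebroid}.
\end{defn}

\begin{example}[Twisting by a $3$-form]\label{ex:standard}
The bundle $\Pon_\Gamma$ is a Courant groupoid with $V=TM\oplus A^*$,
$C=A\oplus T^*M$ and $\partial=\rho\oplus\rho^*$. Its Glanon structures,
and those on $\Pon_A$, are the ones studied in \cite{JSX}. Twisting the
bracket by a multiplicative closed $3$-form $H$ gives a Courant groupoid
$\Pon_\Gamma^H$. Its Lie algebroid is $\Pon_A$ twisted by the derivative of
$H$ (Remark~\ref{rem:standard}). The Glanon structures on these two objects
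are the $H$-twisted structures of Theorem~\ref{C}.
\end{example}

\begin{example}[Compact Lie groups]
Let $G$ be a compact connected Lie group with an invariant metric. The exact
Courant algebroid $G\times(\mathfrak g\oplus\overline{\mathfrak g})$ is a
Courant groupoid, namely the product of $G$ with the pair groupoid of
$\mathfrak g$ \cite{ABM}. If $\dim G$ is even, then $\mathfrak g$ has an
integrable orthogonal complex structure $I$, and $I\oplus I$ is a
generalized complex structure \cite{Gu}. It is clearly multiplicative. Thus
$SU(3)$ is a twisted Glanon group, whereas an untwisted Glanon group is
always a complex Lie group \cite{JSX}.
\end{example}

\subsection{Integration theorem}
We first state the result for the Courant structure.

\begin{thm}\label{thm:courant}
Let $E$ be a VB-groupoid over an $\s$-connected groupoid $\Gamma$.
Differentiation is an injective map from the Courant groupoid structures on
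$E$ to the LA-Courant algebroid structures on $\Lie(E)$. It is bijective if
$H^1(\s^{-1}(x),\R)=0$ for all $x$ in a dense subset of $M$.
\end{thm}

Now let $E$ be a Courant groupoid and $\J_A$ a Glanon structure on
$\bA=\Lie(E)$, with side map $j\colon V\to V$. By (V2), the function
$\Omega=\pa{\J_A\,\cdot\,,\cdot}$ is a cocycle on
$\bA\oplus\bA=\Lie(E\oplus E)$. For $v,v'\in V_x$, the $\s$-fibre of
$E\oplus E$ at $(v,v')$ is an affine bundle over $\s^{-1}(x)$. So a class
$\gamma\in\pi_1(\s^{-1}(x),1_x)$ lifts to a unique class $\hat\gamma$ in that
fibre. The \emph{loop periods} of $\J_A$ are
\[P_x(\gamma)(v,v')=\int_{\hat\gamma}\Omega^r .\]
They are additive in $\gamma$. The following is the precise form of
Theorem~\ref{B}.

\begin{thm}\label{thm:J}
Let $E$ be a Courant groupoid over an $\s$-connected groupoid $\Gamma$.
\begin{enumerate}
\item Differentiation is an injective map from the Glanon structures on $E$
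to those on $\Lie(E)$.
\item If $\J_A$ is in the image, then $P_x=0$ for all $x$. If $P_x=0$ for
all $x$ in a dense subset of $M$, then $\J_A$ is in the image.
\item Each $P_x(\gamma)$ is a skew bilinear form on $V_x/\partial C_x$, and
$P_x(\gamma)(jv,jv')=-P_x(\gamma)(v,v')$.
\end{enumerate}
\end{thm}

The next four subsections prove these two theorems.

\subsection{Courant function}
Let $E\to X$ be a vector bundle with an anchor $\an$. Let $W(E)\subset(TE)^6$
be the set of families $\xi=(\xi_{ij})$, indexed by distinct
$i,j\in\{1,2,3\}$, for which there are $e_1,e_2,e_3\in E$ with
\begin{equation}\label{W}
p(\xi_{ij})=e_i,\qquad Tq(\xi_{ij})=\an(e_j).
\end{equation}
The $e_i$ then lie in one fibre. In a local trivialization, $\xi_{ij}$ is
determined by $e_i$, $e_j$ and its fibre component $\dot e_{ij}$. Hence
$W(E)\to E^{\oplus3}$ is an affine bundle modelled on $E^{\oplus6}$, where
$u=(u_{ij})$ acts by adding vertical vectors. Three sections of $E$ define a
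section
\[\mathsf j(e_1,e_2,e_3)=\bigl(Te_i(\an e_j)\bigr)_{i\ne j}\]
of $W(E)\to X$.

The symmetric group acts on $W(E)$ by permuting the indices. For
$\lambda\in\R$, let $h_\lambda\colon W(E)\to W(E)$ apply to each $\xi_{1j}$
the tangent map of multiplication by $\lambda$, and multiply each tangent
vector $\xi_{j1}$ by $\lambda$. In coordinates, it multiplies $e_1$,
$\dot e_{1j}$ and $\dot e_{j1}$ by $\lambda$.

\begin{lem}\label{theta}
Fix a pairing and an anchor on $E$. The formula
\begin{equation}\label{bracket}
\pa{\br{e_1,e_2},e_3}=\Theta(\mathsf j(e_1,e_2,e_3))
+\tfrac12\bigl(\an(e_1)\pa{e_2,e_3}-\an(e_2)\pa{e_1,e_3}
+\an(e_3)\pa{e_1,e_2}\bigr)
\end{equation}
defines a bijection between almost Courant brackets on $E$ and smooth
functions $\Theta$ on $W(E)$ such that
\begin{itemize}
\item[(T1)] $\Theta(\xi+u)=\Theta(\xi)
+\frac12\sum\varepsilon_{ijk}\pa{u_{ji},e_k}$;
\item[(T2)] $\Theta$ is alternating under permutations of the indices;
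\item[(T3)] $\Theta\circ h_\lambda=\lambda\Theta$ for all $\lambda\in\R$.
\end{itemize}
\end{lem}

\begin{proof}
Work in a trivialization in which the pairing is constant. Condition (T1)
says that
\begin{equation}\label{local}
\Theta=\tau(e_1,e_2,e_3)+\tfrac12\sum\varepsilon_{ijk}\pa{\dot e_{ji},e_k}
\end{equation}
for a smooth function $\tau$ on $E^{\oplus 3}$. A smooth function on a
vector space that is homogeneous of degree one is linear. So (T2) and (T3)
say that $\tau$ is a section of $\bigwedge^3E^*$.

On the other hand, by \eqref{axioms} and the Leibniz rules, the almost
Courant brackets are exactly those of the form
\[\pa{\br{e_1,e_2},e_3}=\tau(e_1,e_2,e_3)+\pa{\dot e_{21},e_3}
-\pa{\dot e_{12},e_3}+\pa{\dot e_{13},e_2},\]
where $\tau$ is a section of $\bigwedge^3E^*$ and $\dot e_{ij}$ is the
derivative of $e_i$ along $\an(e_j)$. These two expressions are related by
\eqref{bracket}. Since \eqref{bracket} and (T1) determine $\Theta$, the
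local functions agree on overlaps.
\end{proof}

We call $\Theta=\Theta_E$ the \emph{Courant function}. It changes sign when
$E$ is replaced by $\overline E$. The Courant function of a product is the
sum of those of the factors.

\begin{lem}\label{dirac}
Let $L\subset E|_Y$ be a Lagrangian subbundle with $\an(L)\subset TY$. Then
$L$ is a Dirac structure supported on $Y$ if and only if $\Theta$ vanishes
on $W(L)=W(E)\cap(TL)^6$.
\end{lem}

\begin{proof}
Let $e_1,e_2,e_3$ be sections taking values in $L$ along $Y$. Along $Y$,
the section $\mathsf j(e_1,e_2,e_3)$ lies in $W(L)$, and the last three terms
of \eqref{bracket} vanish. Every point of $W(L)$ differs from a value of
such a section by some $u$ with entries in $L$. By (T1), adding $u$ does not
change $\Theta$.
\end{proof}

\begin{lem}\label{tangent}
Applying $\sigma$ to each component identifies $W(TE)$ with $TW(E)$. Under
this identification, $\Theta_{TE}=d\Theta_E$.
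\end{lem}

\begin{proof}
The involution turns the equations \eqref{W} for $TE$ into the derivatives
of the equations \eqref{W} for $E$. A trivialization of $E$ with constant
pairing induces one of $TE\to TX$, in which the pairing and the $3$-form are
the differentials of those of $E$. So \eqref{local} for $TE$ is the
differential of \eqref{local} for $E$.
\end{proof}

\subsection{Multiplicative Courant function}
\begin{lem}\label{Wgroupoid}
Let $\bA$ be a VB-algebroid with a morphism $\an\colon\bA\to TA$ over the
identity of $A$. Then $W(\bA)$ is a Lie subalgebroid of $(T\bA)^6$.

Let $E$ be a VB-groupoid with a morphism $\an\colon E\to T\Gamma$ over the
identity of $\Gamma$. Then $W(E)$ is a Lie subgroupoid of $(TE)^6$ and a
thickening of $\Gamma$, and $\Lie(W(E))=W(\Lie(E))$.
\end{lem}

\begin{proof}
Near any arrow, choose coordinates $(x,y)$ on $\Gamma$ and fibre coordinates
$(v,c)$ on $E$ such that $\s(x,y;v,c)=(x;v)$. Then $W(E)$ has coordinates
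$(x,y,v_i,c_i,\dot v_{ij},\dot c_{ij})$. It is a subgroupoid of $(TE)^6$
because both sides of each equation in \eqref{W} are morphisms. Its space of
objects is $W(V)$, formed with the side map $V\to TM$, and its source map is
the projection to $(x,v_i,\dot v_{ij})$. So $W(E)$ is a Lie groupoid, and
each of its $\s$-fibres is an affine bundle over an $\s$-fibre of
$E^{\oplus3}$.

In the same coordinates, $W(\bA)$ is a vector subbundle of
$(T\bA)^6\to(TV)^6$ over $W(V)$. It is cut out by equations between Lie
algebroid morphisms, so it is a subalgebroid. Finally, differentiating
\eqref{W} gives $\Lie(W(E))\subset W(\Lie(E))$, and these two bundles over
$W(V)$ have the same rank.
\end{proof}

\begin{prop}\label{three}
An almost Courant structure on a VB-groupoid $E$ is multiplicative if and
only if
\begin{enumerate}
\item the pairing is a cocycle on $E\oplus E$;
\item the anchor is a morphism $E\to T\Gamma$;
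\item $\Theta$ is a cocycle on $W(E)$.
\end{enumerate}
An almost Courant structure on a VB-algebroid is IM if and only if the same
three conditions hold in the category of Lie algebroids.
\end{prop}

\begin{proof}
Let $L$ be the graph of the multiplication of $E$. It is isotropic if and
only if (1) holds. In that case $E\cong E^*$ by (V2), so $\rk V=\rk C$ and
$L$ is Lagrangian. The anchor maps $L$ into the tangent bundle of the support
if and only if (2) holds. Then $W(L)$ is the graph of the multiplication of
$W(E)$. By Lemma~\ref{dirac}, $L$ is a Dirac structure if and only if (3)
holds.

Now let $\bA$ be a VB-algebroid. By the case just treated, compatibility
with addition means that the pairing, the anchor and $\Theta$ are linear on
the fibres of the Lie algebroids $\bA\oplus\bA$, $\bA$ and $W(\bA)$. Assume
this. Then $\rk V=\rk C$, so $\Pi_\bA$ has half the rank of
$T\bA\times T\bA$. It is isotropic if and only if the differential of the
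pairing takes equal values on the pairs in $\Pi_{\bA\oplus\bA}$, which is
(1). Its anchor is tangent to $\Pi_A$ if and only if
\[(T\an\times T\an)(\Pi_\bA)\subset(\sigma\times\sigma)(T\Pi_A)=\Pi_{TA},\]
which is (2). When these hold, $\sigma$ identifies $W(\Pi_\bA)$ with
\[\bigl(TW(\bA)\times TW(\bA)\bigr)\cap(\Pi_{T\bA})^6=\Pi_{W(\bA)}.\]
By Lemmas~\ref{dirac} and~\ref{tangent}, $\Pi_\bA$ is then a Dirac structure
if and only if $d\Theta(\xi)=d\Theta(\eta)$ on $\Pi_{W(\bA)}$, which is (3).
\end{proof}

\subsection{Infinitesimal Jacobi and Nijenhuis tensors}
\begin{prop}\label{derive}
Let $E$ be a VB-groupoid with a multiplicative almost Courant structure. The
derivatives of the pairing, the anchor and $\Theta$ define an IM almost
Courant structure on $\bA=\Lie(E)$. Moreover:
\begin{enumerate}
\item $\an\an^*\colon T^*\Gamma\to T\Gamma$ is a morphism, and its
derivative is $\an_\bA\an_\bA^*$.
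\item If $\an\an^*=0$, then $R\colon E\oplus E\to T\Gamma$ is a morphism,
and $\Lie(R)=R_\bA$.
\item If also $R=0$, then $\Jac$ is a cocycle on $E^{\oplus4}$, and
$\Lie(\Jac)=\Jac_\bA$.
\item If a generalized almost complex structure $\J$ on $E$ is a groupoid
morphism, then $\Lie(\J)$ is a generalized almost complex structure,
$\N_\J$ is a cocycle on $E^{\oplus3}$, and $\Lie(\N_\J)=\N_{\Lie(\J)}$.
\end{enumerate}
\end{prop}

\begin{proof}
The derivative of the pairing is nondegenerate by (V2). Translation by $u$,
the permutations and the maps $h_\lambda$ are built from the tangent functor
and the vector bundle operations. They are therefore groupoid morphisms, and
their derivatives are the corresponding maps for $\bA$. Hence
$\Lie(\Theta)$ satisfies (T1)--(T3). Lemma~\ref{theta} and
Proposition~\ref{three} now give the first assertion. Statement (1) follows
from (V1) and (V2) on differentiating $\pa{\an^*\alpha,e}=\alpha(\an e)$.
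The identities $\J^2=-\Id$ and $\pa{\J\cdot,\J\cdot}=\pa{\cdot,\cdot}$ also
pass to the derivative.

Next we prove multiplicativity. Let $L\subset E\times E\times\overline E$ be
the graph of the multiplication, with support $Y$. Under the stated
hypotheses $R$, $\Jac$ and $\N_\J$ are tensors, by Lemma~\ref{tensors}. On
the product they can therefore be computed factor by factor, using sections
pulled back from the factors. Since $L$ is a Dirac structure, $R$ maps
$L\oplus L$ into $TY$, and $\Jac$ vanishes on $L^{\oplus4}$. Since
$\J\times\J\times\J$ preserves $L$, its Nijenhuis tensor vanishes on
$L^{\oplus3}$. These statements say that $R$ is a morphism and that $\Jac$
and $\N_\J$ are cocycles.

It remains to compute the derivatives, which we do by rescaling. Identify
the Lie algebroid of a groupoid with the normal bundle of its units. Near a
unit, choose coordinates $(x,y)$ on $\Gamma$ with $M=\{y=0\}$, and fibre
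coordinates $(v,c)$ on $E$ with $V=\{y=0,\ c=0\}$. They induce coordinates
$(x,y;v,c)$ on $\bA$. For $t>0$ put
\[\kappa_t(x,y;v,c)=(x,ty;v,tc).\]
Let $E_t$ be the almost Courant algebroid obtained by pulling back $E$ by
$\kappa_t$ and dividing the pairing by $t$. The axioms \eqref{axioms} are
unaffected by this division.

In the induced coordinates on $E^{\oplus k}$, $T\Gamma$ and $W(E)$, the
units are defined by the vanishing of certain coordinates, and $\kappa_t$
multiplies exactly those coordinates by $t$. By Taylor's formula, any
cocycle $f$ on these groupoids and any morphism $\phi$ between them satisfy
\begin{equation}\label{limit}
t^{-1}f\circ\kappa_t\longrightarrow\Lie(f),\qquad
\kappa_t^{-1}\circ\phi\circ\kappa_t\longrightarrow\Lie(\phi)
\qquad(t\to0),
\end{equation}
with all derivatives, uniformly on compact sets. So the pairing, the anchor
and the Courant function of $E_t$ converge to those of $\bA$, and
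$\J_t=\kappa_t^{-1}\J\kappa_t$ converges to $\Lie(\J)$. By \eqref{bracket},
the structure functions of the bracket converge as well. Hence, on fixed
sections, $R_{E_t}$, $\Jac_{E_t}$ and $\N_{\J_t}$ converge to $R_\bA$,
$\Jac_\bA$ and $\N_{\Lie(\J)}$. But
\[R_{E_t}=\kappa_t^{-1}\circ R\circ\kappa_t,\qquad
\Jac_{E_t}=t^{-1}\Jac\circ\kappa_t,\qquad
\N_{\J_t}=t^{-1}\N_\J\circ\kappa_t.\]
By \eqref{limit}, their limits are also $\Lie(R)$, $\Lie(\Jac)$ and
$\Lie(\N_\J)$.
\end{proof}

In particular, the Lie algebroid of a Courant groupoid is an LA-Courant
algebroid, as in \cite{LB}, and Glanon structures differentiate to Glanon
structures.

\begin{remark}\label{rem:standard}
For $E=\Pon_\Gamma$, use the trivialization given by the coordinates
$(x,y)$. Then $\kappa_t$ is the natural lift of $(x,y)\mapsto(x,ty)$,
followed by multiplication of covectors by $t$. Each $E_t$ is thus the
standard Courant algebroid, and $\Lie(\Pon_\Gamma)=\Pon_A$. Twisting by $H$
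adds the cocycle $H(\an e_1,\an e_2,\an e_3)$ to $\Theta$, and so adds its
derivative to $\Theta_{\Pon_A}$.
\end{remark}

\subsection{Proof of the integration theorem}
\begin{proof}[Proof of Theorem~\ref{thm:courant}]
Injectivity follows from Lemma~\ref{cocycle}(1), applied to the pairing, the
anchor and $\Theta$.

Now assume the hypothesis on $H^1$, and let $\bA=\Lie(E)$ be an LA-Courant
algebroid. By Lemma~\ref{cocycle}, every cocycle on the Lie algebroid of a
thickening of $\Gamma$ integrates. Also, an identity between cocycles on a
thickening holds as soon as its derivative does.

The pairing of $\bA$ integrates to a cocycle $g$ on $E\oplus E$. The
identities $g(e,e')=g(e',e)$ and $g(\lambda e,e')=\lambda g(e,e')$ hold
because their derivatives do. So $g$ is symmetric and bilinear, and it is
nondegenerate by (V2). In the same way the anchor of $\bA$, viewed as a
cocycle on $\bA\oplus T^*A$, integrates to a bilinear cocycle on
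$E\oplus T^*\Gamma$. This is a morphism $\an\colon E\to T\Gamma$.

With this anchor we can form $W(E)$. By Lemma~\ref{Wgroupoid} and
Proposition~\ref{three}, $\Theta_\bA$ is a cocycle on $\Lie(W(E))$. It
integrates to a cocycle $\Theta$ on $W(E)$. Conditions (T2) and (T3) are
identities between cocycles on $W(E)$, and (T1) is an identity between
cocycles on the thickening $W(E)\times_\Gamma E^{\oplus6}$. Their derivatives
hold, so they hold. By Lemma~\ref{theta} and Proposition~\ref{three}, we
obtain a multiplicative almost Courant structure on $E$ whose derivative is
the given structure.

Finally, $\an_\bA\an_\bA^*$, $R_\bA$ and $\Jac_\bA$ vanish.
Proposition~\ref{derive} and Lemma~\ref{cocycle}(1) give first
$\an\an^*=0$, then $R=0$, and then $\Jac=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:J}]
Statement (1) follows from Proposition~\ref{derive} and
Lemma~\ref{cocycle}(1).

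(2) If $\J_A=\Lie(\J)$, then $\pa{\J\cdot,\cdot}$ integrates $\Omega$, so
all the periods vanish. Conversely, if $P_x=0$ on a dense set, then
Lemma~\ref{cocycle} integrates $\Omega$ to a cocycle on $E\oplus E$. As in
the previous proof, this cocycle is bilinear and skew. It therefore equals
$\pa{\J\cdot,\cdot}$ for a skew endomorphism $\J$, which is a groupoid
morphism with $\Lie(\J)=\J_A$. By Lemma~\ref{cocycle}(1), $\J^2=-\Id$, so
$\J$ is orthogonal. Then $\Lie(\N_\J)=\N_{\J_A}=0$, and hence $\N_\J=0$.

(3) Let $\tilde\Gamma\to\Gamma$ be the $\s$-simply connected cover
\cite{MM}. The pullback $\tilde E$ of $E$ is a Courant groupoid with the same
LA-Courant algebroid. By (2), $\J_A$ integrates to $\tilde\J$ on $\tilde E$.
The class $\gamma$ is an arrow $n\in\tilde\Gamma$ lying over $1_x$, and
$\tilde E_n=E_{1_x}=V_x\oplus C_x$. The lift of $\hat\gamma$ to
$\tilde E\oplus\tilde E$ ends at $(v,v')\in\tilde E_n\oplus\tilde E_n$, so
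\[P_x(\gamma)(v,v')=\pa{\tilde\J_nv,v'}.\]
This is bilinear and skew.

At the unit, $\tilde\J_{1_x}=j\oplus j_C$, where $j_C$ is the core map. The
morphism $\tilde\J$ commutes with the source map, and with right and left
multiplication by the zero vector $0_n$. Hence $b=\tilde\J_n-\tilde\J_{1_x}$
takes values in $\ker\s=C_x$, and it vanishes on $C_x$ and on
$\ker\tg=\{\partial c-c : c\in C_x\}$. Thus $b\partial=0$. Since $V_x$ is
isotropic, $P_x(\gamma)(v,v')=\pa{bv,v'}$, and this form descends to
$V_x/\partial C_x$. Finally, $\tilde\J_n^2=-\Id$ gives $bj=-j_Cb$ on $V_x$,
so
\[\pa{bjv,jv'}=-\pa{j_Cbv,jv'}=-\pa{bv,v'}.\qedhere\]
\end{proof}

\subsection{Spherical periods}
Let $\Gamma$ be $\s$-connected and $\s$-simply connected, and let $D\to V$
be a VB-algebroid over $A$. Let $Q=[0,1]^2$, and let
$\phi\colon Q\to\s^{-1}(x)$ be a smooth map equal to $1_x$ on the boundary.
Right translation turns $T\phi$ into a Lie algebroid morphism
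$\bar\phi\colon TQ\to A$. A \emph{lift} of $\phi$ is a Lie algebroid morphism
$TQ\to D$ covering $\bar\phi$. On vectors tangent to the boundary, a lift
takes values in the fibre $V_x\oplus C_x$ over $0_x$. There it consists of
a $V_x$-valued function $v$ and a $C_x$-valued $1$-form $\mu$. Put
\[S_x(\phi)\bigl(v(0,0)\bigr)=\oint_{\partial Q}\mu .\]
The criterion (3) below is due to Brahic, Cabrera and Ortiz \cite{BCO}. We
include a proof because we need it in this form, together with (1) and (2).

\begin{prop}\label{sphere}
\begin{enumerate}
\item The formula defines a homomorphism
$S_x\colon\pi_2(\s^{-1}(x))\to\Hom(V_x,\ker\partial)$. It is natural with
respect to morphisms of VB-algebroids over the identity of $A$.
\item If $S_x=0$ on a dense subset of $M$, then $S_x=0$ for all $x$.
\item The Lie algebroid $D\to V$ is integrable if and only if $S_x=0$ for
all $x$.
\end{enumerate}
\end{prop}

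\begin{proof}
(1) A splitting of $D$ gives a representation up to homotopy
$(\partial,\nabla,\omega)$ of $A$ on $C\to V$ \cite{GM}. With the signs of
\cite{BCO}, $\partial$ is parallel, the curvatures on $C$ and $V$ are
$-\omega\partial$ and $-\partial\omega$, and $d_\nabla\omega=0$. Pull these
data back by a map from a cube, of any dimension, to $\s^{-1}(x)$. The lifts
are the pairs of a $V$-valued function $v$ and a $C$-valued $1$-form $\mu$
with
\[\nabla v=\partial\mu,\qquad d_\nabla\mu=-\omega v .\]
They are the cocycles of degree zero in the complex of forms with values in
$C[1]\oplus V$. The coboundaries are the pairs $(\partial k,\nabla k)$, where
$k$ is a $C$-valued function.

Filter this complex by form degree. The parallel map $\partial$ has constant
rank, and $\nabla$ is flat on its kernel and cokernel. The Poincar\'e lemma
then shows that evaluation at a corner is a quasi-isomorphism onto
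$C_x\to V_x$. So there is a lift with any prescribed value $v(0)$, and a lift
with $v(0)\in\partial C_x$ is a coboundary. For a coboundary on $Q$ we have
$\oint\mu=\oint dk=0$. Hence $S_x(\phi)$ is well defined and linear, and it
vanishes on $\partial C_x$. Its values lie in $\ker\partial$, because
$\oint\partial\mu=\oint dv=0$.

Along any path on which $\phi=1_x$, the function $v$ is constant modulo
$\partial C_x$. Cutting $Q$ in two therefore shows that $S_x$ is additive
under concatenation. For a homotopy relative to the boundary, take a lift
over $Q\times[0,1]$. The form $\mu$ is closed on $\partial Q\times[0,1]$, so
Stokes' theorem gives homotopy invariance. Naturality holds because a
morphism of VB-algebroids takes lifts to lifts.

(2) Represent a class by a map $\phi$ equal to $1_x$ near $\partial Q$. By
Lemma~\ref{spread}, it belongs to a smooth family $\phi_y$ with
$\phi_y=1_y$ near $\partial Q$. Given $v_0\in V_y$, solve the linear ordinary
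differential equations
\[\nabla_2v=0,\qquad\nabla_2c=\omega_{12}v,\qquad
v(t_1,0)=v_0,\qquad c(t_1,0)=0 .\]
Then $\nabla_1v-\partial c$ is $\nabla_2$-parallel and vanishes for $t_2=0$.
So $(v,c\,dt_1)$ is a lift of $\phi_y$. It depends smoothly on $(y,v_0)$, and
hence $S_y(\phi_y)$ is continuous in $y$.

(3) If $D$ is integrable, then $D=\Lie(F)$ for a VB-groupoid $F$ over
$\Gamma$, by (V3). Compose $\phi$ with a section of the affine bundle
$\s^{-1}(v)\to\s^{-1}(x)$ through $1_v$. The result gives a lift with $\mu=0$
on the boundary, so $S_x=0$.

For the converse we use the theorem of Crainic and Fernandes
\cite[Theorem~4.1]{CF}. Call an element $d$ of an isotropy Lie algebra of $D$
\emph{null} if there is a Lie algebroid morphism $TQ\to D$ that vanishes on
vectors tangent to three sides of $Q$ and equals $d\,dt_1$ on the fourth. By
their theorem, $D$ is integrable if some neighbourhood of the zero section of
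$D\to V$ contains no nonzero null element.

Choose a neighbourhood $U$ of the zero section of $A$ in which $\exp a=1_x$
implies $a=0$, for $a$ in an isotropy Lie algebra. Let $d\in D$ be null, with
projection $a\in U$. The projected morphism $TQ\to A$ equals $\bar\phi$ for a
map $\phi\colon Q\to\s^{-1}(x)$, which is $1_x$ on three sides and
$\exp(t_1a)$ on the fourth. Thus $\exp a=1_x$, and so $a=0$. It follows that
$d=(v,c)\in V_x\oplus C_x$, and the given morphism is a lift of $\phi$ with
$S_x(\phi)v=\pm c$. If $S_x=0$, then $c=0$, so $d$ lies in the zero section
of $D\to V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Necessity follows from (V3) and Proposition~\ref{sphere}. Conversely, suppose
that $A$ is integrable and $S=0$. By Proposition~\ref{sphere} and (V3),
$\bA=\Lie(E)$ for a VB-groupoid $E$ over the $\s$-connected and $\s$-simply
connected groupoid $\Gamma$. Theorem~\ref{thm:courant} makes $E$ a Courant
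groupoid, and Theorem~\ref{thm:J} gives the bijection between Glanon
structures. Two such integrations are isomorphic as VB-groupoids by Lie's
second theorem \cite{MM,BCH}. The isomorphism preserves the Courant
structures by the injectivity in Theorem~\ref{thm:courant}.
\end{proof}

\section{Applications}

\subsection{Glanon groupoids with non-simply connected fibres}
\begin{proof}[Proof of Theorem~\ref{C}]
Apply Theorem~\ref{thm:J} to $\Pon_\Gamma^H$. If $H^1(\s^{-1}(x),\R)=0$, then
$P_x=0$. By Example~\ref{ex:standard},
\[\dim(V_x/\partial C_x)=\dim M+\rk A-2\rk\rho_x
=\dim\Gamma-2\dim\mathcal O_x .\]
If this number is at most $2$, then $V_x/\partial C_x$ has complex dimension
at most one. It then has no nonzero form of type $(2,0)+(0,2)$, so again
$P_x=0$.
\end{proof}

\begin{remark}
The four blocks of a Glanon structure on $T\Gamma\oplus T^*\Gamma$ are
groupoid morphisms, so each vanishes if its derivative does. Hence the
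integration theorems for symplectic, holomorphic and holomorphic Poisson
groupoids \cite[Theorems B--D]{JSX} hold for every $\Gamma$ satisfying the
hypothesis of Theorem~\ref{C}.
\end{remark}

\begin{example}[Sharpness of Theorem~\ref{C}]\label{ex:loop}
Let $F$ be a connected manifold with $H^1(F,\R)\ne0$. Let $X=T^*F$, and let
$\theta$ be a closed $1$-form on $X$ that is not exact. Consider
\[\Gamma=X\times X\times\C^2\rr X\times\C^2,\qquad A=TX\times\C^2 .\]
The $\s$-fibres are copies of $X$, and $\dim\Gamma-2\dim\mathcal O_x=4$. The
symplectic structure of the pair groupoid and the complex structure $I$ of
$\C^2$ define a Glanon structure on $\Gamma$. Let $\J_0$ be its derivative.

Put $\lambda=\operatorname{Re}(w_1\,dw_2)$, $\beta=d\lambda$ and
$B=d(\ell_\theta\,\lambda)\in\Omega^2(A)$. Over an open set on which
$\theta=df$, the form $B$ is the derivative of the multiplicative closed form
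$(\tg^*-\s^*)d(f\lambda)$. So $e^B$ is an automorphism of the LA-Courant
algebroid $\Pon_A$, and $\J_A=e^B\J_0e^{-B}$ is a Glanon structure.

At $w=0$ we have $B=\ell_\theta\beta$. For $v,v'\in T_0\C^2$, this gives
\[\pa{\J_Av,v'}=\ell_\theta\bigl(\beta(Iv,v')+\beta(v,Iv')\bigr)
=2\ell_\theta\,\beta(Iv,v').\]
Lifting a loop $\gamma$ in $X$ by the constant vectors $v$ and $v'$, we
obtain
\[P(\gamma)(v,v')=2\beta(Iv,v')\int_\gamma\theta .\]
This is not identically zero. Hence $\J_A$ does not come from $\Gamma$.
\end{example}

\subsection{Twisted Glanon groupoids}
A Glanon structure restricts the values of the spherical periods.

\begin{prop}\label{Z}
Let $\J_A$ be a Glanon structure on an LA-Courant algebroid $\bA$ over an
integrable Lie algebroid $A$. Then each $S_x(\phi)$ is complex linear and
takes values in the complex subspace
\[Z_x=\{c\in C_x:\ \partial c=0,\ \an(c)=0,\ \an(\J_Ac)=0\}.\]
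If $\bA$ is exact, then $Z_x$ is isomorphic to the annihilator of
$\rho(A_x)+\rho_*(A_x^*)$ in $T_x^*M$.
\end{prop}

\begin{proof}
Apply the naturality in Proposition~\ref{sphere} to $\J_A\colon\bA\to\bA$ and
to $\an,\ \an\J_A\colon\bA\to TA$. The periods of $TA=\Lie(T\Gamma)$ vanish,
and the first assertion follows.

The Lie bialgebroid $(A,A^*)$ is the one defined by the Poisson structure
$\pi^\sharp=\an\J_A\an^*\colon T^*A\to TA$ \cite{Gu,MX}. The side map of
$\pi^\sharp$ is $\rho_*$. By skew-symmetry, its core map is $\rho_*^*$ up to
sign. If $\bA$ is exact, then $\an^*$ is injective, and the elements of $C_x$
killed by $\an$ are the $\an^*\xi$ with $\xi\in T_x^*M$. The two remaining
conditions become $\rho^*\xi=0$ and $\rho_*^*\xi=0$.
\end{proof}

\begin{cor}\label{cor}
Let $\bA$ be an LA-Courant algebroid with a Glanon structure, over the Lie
algebroid of an $\s$-connected and $\s$-simply connected groupoid $\Gamma$.
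Suppose that each $x$ in a dense subset of $M$ satisfies
$\pi_2(\s^{-1}(x))\otimes\R=0$ or $Z_x=0$. Then $\bA$ and its Glanon structure
integrate over $\Gamma$. In particular, this always holds when $A$ is a Lie
algebra.
\end{cor}

\begin{proof}
Either condition gives $S_x=0$. Apply Proposition~\ref{sphere}(2) and
Theorem~\ref{A}. For the last statement, recall that $\pi_2$ of a Lie group
vanishes.
\end{proof}

\begin{example}[A non-integrable twisted Glanon Lie algebroid]\label{ex:sphere}
Consider the holomorphic Lie groupoid
\[\Gamma=\mathbb{CP}^1\times\mathbb{CP}^1\times\C\rr\mathbb{CP}^1\times\C,
\qquad A=T\mathbb{CP}^1\times\C .\]
It is $\s$-connected and $\s$-simply connected. Let $\J_0$ be the Glanon
structure on $\Pon_A$ given by the complex structure. Cover $\mathbb{CP}^1$
by the two affine charts $U_0$ and $U_1$. Over their intersection
$\C^\times$, use coordinates $(z,\dot z,w)$ on $A$, and put
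\[B=i\,\partial\bar\partial\bigl(\operatorname{Im}(\dot z/z)\,|w|^2\bigr),\]
where $\partial$ and $\bar\partial$ are now the Dolbeault operators.

This is a real closed form of type $(1,1)$, so $e^B$ commutes with $\J_0$.
Over a simply connected open subset of $\C^\times$, it is the derivative of
the multiplicative closed form
$(\tg^*-\s^*)\,i\partial\bar\partial(|w|^2\arg z)$. So $e^B$ is an
automorphism of the LA-Courant algebroid $\Pon_A$ over $\C^\times\times\C$.
Glue the restrictions of $\Pon_A$ over $U_0\times\C$ and $U_1\times\C$ by
$e^B$. All the axioms are local over $M$, so the result is a twisted Glanon
Lie algebroid $\bA$ over $A$.

Suppose that $\bA\to V$ is integrable. By (V3), $\bA=\Lie(E)$ for a
VB-groupoid $E$ over $\Gamma$. The groupoids
$\Gamma_k=U_k\times U_k\times\C$ are $\s$-connected and $\s$-simply connected,
so Lie's second theorem gives isomorphisms $E|_{\Gamma_k}\cong\Pon_{\Gamma_k}$.
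Compare them over $\Gamma'=\C^\times\times\C^\times\times\C$. We obtain an
automorphism $\Phi$ of $\Pon_{\Gamma'}$ over the identity, with
$\Lie(\Phi)=e^B$. Then $\pa{\Phi\,\cdot\,,\cdot}$ is a cocycle on
$T\Gamma'\oplus T\Gamma'$ that integrates $B$, so $B$ has no periods. However,
the period of $B$ along the loop $|z|=1$, $w=0$, lifted by constant vectors
$v,v'\in T_0\C$, is
\[2\pi\,(i\,dw\wedge d\bar w)(v,v'),\]
which is not identically zero. Hence $\bA$ is not integrable.

Here $\rho_*=0$ and $\rho(A)$ has codimension two. By Proposition~\ref{Z},
this is the smallest codimension in which an obstruction can occur.
\end{example}

\begin{proof}[Proof of Theorem~\ref{D}]
By Proposition~\ref{Z} and Corollary~\ref{cor}, the twisted Glanon Lie
algebroid integrates to a Courant groupoid $E$ with a Glanon structure. The
anchor of $E$ has the same side and core maps as that of $\bA$, so it is
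surjective by (V2). Since $\rk E=2\dim\Gamma$, the Courant algebroid $E$ is
exact. The last assertion is Example~\ref{ex:sphere}.
\end{proof}

\end{document}
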